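\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{url}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\what}{\widehat}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Fourier transfer principle for short sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fouvry, Kowalski, Michel, Raju, Rivat and Soundararajan showed that
  cancellation in sums of length about $\sqrt m$ passes from a function
  modulo $m$ to its Fourier transform, when both are bounded. We give a
  short proof of their theorem, in its full range and with explicit
  constants, using only finite sums. It consists in averaging a maximal
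  interval sum over small translations and modulations. We also recover
  their bound in the P\'olya--Vinogradov gap, and show that the exponent
  $1/2$ in the transfer theorem is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $m\geq 2$ be an integer, and write $e_m(x)=e^{2\pi i x/m}$. To a
non-zero function $\vphi:\Zz/m\Zz\to\Cc$ we attach
$$
\what\vphi(n)=\frac{1}{\sqrt m}\sum_{h \bmod m}\vphi(h)e_m(nh)
\qquad\text{and}\qquad
c=\max(\|\vphi\|_\infty,\|\what\vphi\|_\infty).
$$
By Fourier inversion, $\vphi$ and $\what\vphi$ have the same constant
$c$. We are concerned with improving the trivial bound $c|I|$ for the
sums
$$
S(\vphi,I)=\sum_{n\in I}\vphi(n)
$$
over intervals $I\subset\Zz$. Fouvry, Kowalski, Michel, Raju, Rivat and
Soundararajan~\cite{short} proved two general theorems on this problem.
Our purpose is to give a simpler proof of the second, which is their
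main theorem. The first will follow in a few lines along the way.

\subsection{Above the square root}

The P\'olya--Vinogradov method gives $S(\vphi,I)\ll c\sqrt m\log m$ for
$|I|\leq m$, which says nothing when $|I|$ lies between $\sqrt m$ and
$\sqrt m\log m$. This gap was closed in~\cite[Th.~1.1]{short}, where the
following bound appears with $4e^8$ in place of $e^5$ (see also the
exposition in~\cite{lectures}).

\begin{theorem}\label{th-gap}
  If $I\subset\Zz$ is an interval and $\sqrt m<|I|\leq m$, then
$$
|S(\vphi,I)|\leq c\sqrt m\log\Bigl(\frac{e^5|I|}{\sqrt m}\Bigr).
$$
\end{theorem}

\subsection{Below the square root}

Shorter sums need not cancel, but cancellation for $\vphi$ implies
cancellation for $\what\vphi$. For real $t\geq 1$, put
$$
S(\vphi,t)=\sum_{1\leq n\leq t}\vphi(n),\qquad
S(\vphi,-t)=\sum_{1\leq n\leq t}\vphi(-n).
$$
As in~\cite{short}, cancellation from length $N$ onwards is measured,
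for $1\leq N\leq m/2$, by
\begin{equation}\label{eq-delta}
  \Delta(\vphi,N)=\frac1{\sqrt m}+
  \max_{1\leq t\leq m/2}\frac{|S(\vphi,t)|+|S(\vphi,-t)|}{c\max(t,N)}.
\end{equation}
The main theorem is~\cite[Th.~1.2]{short}, stated here with its implied
constants made explicit.

\begin{theorem}[Fourier transfer]\label{th-transfer}
  For every real $N$ with $2\leq N\leq m/2$, we have
\begin{equation}\label{eq-sums}
  |S(\what\vphi,N)|+|S(\what\vphi,-N)|\leq
  100\,c\sqrt N\,m^{1/4}\Delta\Bigl(\vphi,\frac mN\Bigr)^{1/2}
\end{equation}
and
\begin{equation}\label{eq-transfer}
  \Delta(\what\vphi,N)\leq
  100\,\frac{m^{1/4}}{\sqrt N}\Delta\Bigl(\vphi,\frac mN\Bigr)^{1/2}.
\end{equation}
For $m\geq 4$, the case $N=\sqrt m$ reads
\begin{equation}\label{eq-centre}
  \Delta(\what\vphi,\sqrt m)\leq 100\,\Delta(\vphi,\sqrt m)^{1/2}.
\end{equation}
\end{theorem}

This theorem is applied in~\cite{short} to short sums of Birch sums and
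of Kloosterman sums. It is also observed there that applying
\eqref{eq-centre} twice loses precision. An example shows that, for the
quantity $\Delta$, the loss is unavoidable.

\begin{proposition}\label{pr-sharp}
  Let $m\geq 16$, and let $R$ be an integer with
  $m^{1/4}\leq R\leq \sqrt m/2$. There is a function $\vphi$ modulo $m$
  such that
$$
\Delta(\vphi,\sqrt m)\leq \frac{14R^2}{m}
\qquad\text{and}\qquad
\Delta(\what\vphi,\sqrt m)\geq \frac{R}{5\sqrt m}.
$$
\end{proposition}

Taking $R=\lceil m^{1/4}\rceil$ and $m\to\infty$, we see that
\eqref{eq-centre} fails for every exponent larger than $1/2$, whatever
the constant.

\subsection{The method and earlier work}

The only earlier proof of Theorem~\ref{th-transfer} known to us is that
of~\cite[\S 3.1]{short}. It inserts a smooth cutoff, expands it in a
Fourier series, and sums by parts against $\vphi$. This requires decay
estimates for the derivative of the Fourier transform of the cutoff, a
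division of the resulting integral into three ranges, a separate
treatment of the frequencies beyond $m/2$, and an optimization of the
width of the cutoff.

We instead take the interval $I\subset[1,N]$ on which the sum of
$\what\vphi$ is largest. By maximality, this sum changes little when
$\what\vphi(n)$ is multiplied by $e_m(-jn)$, for $j$ up to a small
multiple of $m/N$. That multiplication translates $\vphi$ by $j$, so
averaging over $j$ replaces $\vphi$ by its short sums. We may then
complete the sum and take absolute values term by term, as in the
P\'olya--Vinogradov method. The growth of the short sums of $\vphi$ is
exactly offset by the decay of a geometric sum, so that one bound serves
for all frequencies. No derivative or integral occurs.

Several ingredients are borrowed. Averaging over translates of $I$ is
how Theorem~\ref{th-gap} is proved in~\cite[\S 2.1]{short}, and
Section~\ref{sec-completion} is a variant of that argument. The use of
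the Fej\'er kernel to complete a sum without losing a logarithm
underlies the smoothed P\'olya--Vinogradov inequality of Levin,
Pomerance and Soundararajan~\cite{LPS} (see also~\cite{AT}). Translating
by an amount proportional to the unknown sum comes from the sliding-sum
method of Fouvry, Kowalski and Michel~\cite[\S 2]{sliding}. Finally,
removing a slowly varying phase by partial summation is classical. What
we add is the average over $j$ at a maximal interval, which reduces
Theorem~\ref{th-transfer} to the same inequality as
Theorem~\ref{th-gap}. No result from these papers is assumed below.

\section{Completion and the P\'olya--Vinogradov gap}
\label{sec-completion}

Dividing $\vphi$ by $c$ does not change $\Delta$, so we assume that
$c=1$ here and in Section~\ref{sec-main}. All sums over $h$ run over the
integers $-m/2<h\leq m/2$.

\subsection{The basic inequality}

Given a finite interval $I\subset\Zz$ and an integer $1\leq R\leq m$,
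let
$$
D(h)=\sum_{n\in I}e_m(nh),\qquad
F(h)=\Bigl|\frac1R\sum_{r=1}^{R}e_m(rh)\Bigr|^2.
$$
Summing the geometric series for $D$, and using orthogonality of
characters for $F$, we have
\begin{equation}\label{eq-kernels}
  |D(h)|\leq\min\Bigl(|I|,\frac{m}{2|h|}\Bigr),\qquad
  0\leq F(h)\leq 1,\qquad \sum_h F(h)=\frac mR.
\end{equation}
For $j\in\Zz$, consider the sum
$$
T_j=\sum_{n\in I}\what\vphi(n)e_m(-jn)
=\frac1{\sqrt m}\sum_h\vphi(h+j)D(h).
$$
Translating $I$ by $r-s$, where $1\leq r,s\leq R$, changes the sum over
$n$ by at most $2(R-1)$, and multiplies $D(h)$ by $e_m((r-s)h)$.
Averaging over $r$ and $s$ therefore gives
\begin{equation}\label{eq-basic}
  \Bigl|T_j-\frac1{\sqrt m}\sum_h\vphi(h+j)D(h)F(h)\Bigr|\leq 2(R-1).
\end{equation}

\subsection{Proof of Theorem~\ref{th-gap}}

By Fourier inversion, it is enough to bound $T_0=S(\what\vphi,I)$. Take
$R=\lceil\sqrt m\rceil$. By~\eqref{eq-kernels}, the terms with
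$|h|>\sqrt m/2$ contribute at most $\sqrt m\cdot m/R\leq m$ to
$\sum_h|D(h)|F(h)$. The others contribute at most
$$
|I|+2\int_0^{\sqrt m/2}\min\Bigl(|I|,\frac m{2t}\Bigr)dt
\leq 2m+m\log\frac{|I|}{\sqrt m}.
$$
Hence~\eqref{eq-basic} gives
$|T_0|\leq \sqrt m\,\bigl(5+\log(|I|/\sqrt m)\bigr)$. \qed

\section{Transfer to the Fourier transform}

\subsection{The main estimate: Proof of Theorem~\ref{th-transfer}}
\label{sec-main}

We use only~\eqref{eq-kernels} and~\eqref{eq-basic} from the previous
section.

\begin{proposition}\label{pr-main}
  Let $1\leq N\leq m/2$ and $\delta>0$. Suppose that $c=1$ and that
\begin{equation}\label{eq-hyp}
  |S(\vphi,t)|\leq\delta\max(|t|,m/N)
  \qquad\text{for }1\leq|t|\leq m/2.
\end{equation}
Then, for $1\leq|t|\leq N$, we have
$$
|S(\what\vphi,t)|\leq 46\,(\delta N\sqrt m)^{1/2}+\frac{3N}{\sqrt m}.
$$
\end{proposition}

\begin{proof}
  Replacing $\vphi(h)$ by $\vphi(-h)$ if necessary, we may assume that
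  $t>0$. Choose an interval of integers $I\subset[1,N]$ for which
  $A=|S(\what\vphi,I)|=|T_0|$ is maximal. It suffices to bound $A$. We
  have $A\leq N$, and we may assume that $A>0$. Put
$$
R=\Bigl\lceil\frac A6\Bigr\rceil,\qquad
H=\Bigl\lceil\frac{m}{6\pi N}\Bigr\rceil.
$$

Let $0\leq j<H$. Writing $e_m(-jn)-1$ as a telescoping sum, we get
$$
|T_j-T_0|=\Bigl|\sum_{1\leq k\leq N}
\bigl(e_m(-jk)-e_m(-j(k-1))\bigr)
\sum_{\substack{n\in I\\ n\geq k}}\what\vphi(n)\Bigr|
\leq N\cdot\frac{2\pi j}{m}\cdot A\leq\frac A3,
$$
by the maximality of $A$. The error $2(R-1)$ in~\eqref{eq-basic} is also
at most $A/3$. Since~\eqref{eq-hyp} does not involve $\vphi(0)$, let
$\vphi_0$ be the function modulo $m$ which vanishes at $0$ and agrees
with $\vphi$ elsewhere. Replacing $\vphi$ by $\vphi_0$ in the sum over
$h$ in~\eqref{eq-basic} removes one term, at a cost of at most
$N/\sqrt m$. Averaging over $j$, we obtain
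\begin{equation}\label{eq-average}
  \frac A3\leq\frac N{\sqrt m}+\frac1{H\sqrt m}\sum_h
  \Bigl|\sum_{0\leq j<H}\vphi_0(h+j)\Bigr|\,|D(h)|\,F(h).
\end{equation}

As $H-1<m/N$, the representatives of $h,\ldots,h+H-1$ in $(-m/2,m/2]$
are distinct, have absolute value at most $|h|+m/N$, and form at most
two intervals. The sum of $\vphi_0$ over each interval is a sum or
difference of at most two sums $S(\vphi,u)$ with
$1\leq|u|\leq\min(m/2,|h|+m/N)$. So~\eqref{eq-hyp}
and~\eqref{eq-kernels} give, for every $h$,
$$
\Bigl|\sum_{0\leq j<H}\vphi_0(h+j)\Bigr|\,|D(h)|
\leq4\delta\Bigl(|h|+\frac mN\Bigr)\min\Bigl(N,\frac m{2|h|}\Bigr)
\leq 6\delta m.
$$
Since $\sum_hF(h)=m/R$, it follows from~\eqref{eq-average} that
$$
A\leq\frac{3N}{\sqrt m}+\frac{18\,\delta m^{3/2}}{HR}
\leq\frac{3N}{\sqrt m}+\frac{648\pi\,\delta N\sqrt m}{A}.
$$
For positive numbers, $A\leq a+b/A$ implies $A\leq a+\sqrt b$. As
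$648\pi<46^2$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-transfer}]
  Write $\Delta=\Delta(\vphi,m/N)$ and $E=m^{1/4}(\Delta/N)^{1/2}$.
  Since $\Delta\geq m^{-1/2}$, we have $E\geq N^{-1/2}\geq m^{-1/2}$.

  Let $1\leq t\leq m/2$ and $X=\max(t,N)$. By~\eqref{eq-delta}, for
  $1\leq|u|\leq m/2$ we have
$$
|S(\vphi,u)|\leq\Delta\max(|u|,m/N)\leq\frac{\Delta X}{N}\max(|u|,m/X).
$$
Thus Proposition~\ref{pr-main} applies with $X$ in place of $N$ and
$\delta=\Delta X/N$, and it gives
$$
|S(\what\vphi,\pm t)|\leq 46EX+\frac{3X}{\sqrt m}\leq 49E\max(t,N).
$$
The case $t=N$ proves~\eqref{eq-sums}. Taking all $t$ together gives
$\Delta(\what\vphi,N)\leq m^{-1/2}+98E\leq 99E$, which
proves~\eqref{eq-transfer}, and hence~\eqref{eq-centre}.
\end{proof}

\subsection{An extremal example: Proof of Proposition~\ref{pr-sharp}}

We construct $\vphi$ so that $\what\vphi$ is concentrated near $\sqrt m$
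and changes sign there. Let $J$ be the set of the $R$ integers in
$(\sqrt m-R,\sqrt m]$. Let $v$ be the function modulo $m$ equal to $1$
on $J$, to $-1$ on $J+R$, and to $0$ elsewhere. Define
$\vphi(h)=\Phi(h)-\Phi(h-1)$, where
$$
\Phi(h)=\sum_{n\bmod m}v(n)e_m(-nh)
=\bigl(1-e_m(-Rh)\bigr)\sum_{n\in J}e_m(-nh).
$$
Then
$$
\what\vphi(n)=\sqrt m\,\bigl(1-e_m(n)\bigr)v(n).
$$
This function is supported on $2R\leq\sqrt m$ residues, represented in
$(\sqrt m/2,3\sqrt m/2]$. Hence $\|\what\vphi\|_\infty\leq3\pi$, and
$\|\vphi\|_\infty\leq 3\pi$ by Fourier inversion. For $n\in J$ we have
$0<2\pi n/m\leq\pi/2$, so that
$$
-\operatorname{Im}\what\vphi(n)=\sqrt m\sin\frac{2\pi n}m
\geq\frac{4n}{\sqrt m}\geq2.
$$
Therefore $2\leq c\leq3\pi$ and $|S(\what\vphi,\sqrt m)|\geq2R$, whence
$$
\Delta(\what\vphi,\sqrt m)\geq\frac{2R}{3\pi\sqrt m}
\geq\frac R{5\sqrt m}.
$$

On the other hand, $|\Phi(h)|\leq2\pi R^2|h|/m$ for all $h\in\Zz$. For
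every integer $t\geq1$, it follows that
$$
|S(\vphi,t)|+|S(\vphi,-t)|=|\Phi(t)|+|\Phi(-1)-\Phi(-t-1)|
\leq\frac{8\pi R^2t}{m}.
$$
Using $c\geq 2$ and $R^2\geq\sqrt m$, we conclude that
$\Delta(\vphi,\sqrt m)\leq(1+4\pi)R^2/m\leq14R^2/m$. \qed

\end{document}
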